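\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nd}{\noindent}
\newcommand{\sm}{\setminus}
\newcommand{\zs}{\{0\}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Zn}{\Z_{\ge 0}}
\newcommand{\Rn}{\R_{\ge 0}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\kx}{k[\x]}
\newcommand{\kxx}{k[\x^{\pm 1}]}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\p}{{\preceq}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\degp}{\operatorname{deg}_{\preceq}}
\newcommand{\rinp}{\operatorname{in}_{\preceq}}

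\begin{document}

\title[Subalgebras without finite SAGBI bases]{A short proof of Kuroda's theorem on subalgebras without finite SAGBI bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The initial algebra of a finitely generated subalgebra of a Laurent polynomial ring may fail to be finitely generated. Kuroda constructed a large class of such subalgebras from embeddings of a single domain along several faces of a convex cone. His proof relies on polyhedral geometry and on the approximation of the given order by weight orders.

We give a short proof of his theorem in its full generality. The order is never changed, and the only outside result used is Dickson's lemma.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a field, and $\kx=k[x_1,\ldots,x_n]$ is regarded as a subring of the Laurent polynomial ring $\kxx$. Write $\Omega$ for the set of translation-invariant total orders on $\Z^n$, and take $\p\in\Omega$. The \emph{support} $\supp f$ of $f\in\kxx$ consists of those $\ba\in\Z^n$ for which the monomial $\x^{\ba}$ occurs in $f$. When $f\ne0$, its greatest element is denoted by $\degp f$. A $k$-subalgebra $A$ of $\kxx$ gives rise to a monoid and to its \emph{initial algebra},
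$$
\degp A:=\{\degp f\mid f\in A\sm\zs\}
\quad\text{and}\quad
\rinp A:=k[\{\x^{\ba}\mid\ba\in\degp A\}],
$$
and one of them is finitely generated exactly when the other is.

Suppose that $A\subset\kx$ and that $\p$ is a \emph{monomial order}, meaning that $\ba\succeq\zero$ for all $\ba\in(\Zn)^n$. A subset of $A\sm\zs$ whose degrees generate $\degp A$ is then a \emph{SAGBI basis} in the sense of Robbiano-Sweedler~\cite{RS} and Kapur-Madlener~\cite{KM}. Unlike a Gr\"obner basis, it cannot always be chosen finite, as the example $k[x_1+x_2,x_1x_2,x_1x_2^2]$ of \cite{RS} shows (see also \cite[Chap.~11]{Sturmfels}). Invariant rings of permutation groups supply further examples, by work of G\"obel~\cite{Gob}, Kuroda~\cite{Kuroda02}, Reichstein~\cite{Reich} and Thi\'ery-Thomass\'e~\cite{TT}.

In \cite{Kuroda}, Kuroda extended the example of Robbiano-Sweedler to a large class of finitely generated subalgebras $\sA$ of $\kxx$. His main theorem says that $\degp\sA$ is not finitely generated under a positivity assumption on $\p$. Higashitani-Tani~\cite{HT} later computed the initial algebras of an overlapping family in two variables. To our knowledge, the only earlier proof of the general theorem is the original one. It first converts finite generation of $\degp\sA$ into a condition on polyhedral cones. Next, it replaces $\p$ by a weight order and shows that the relevant degrees are unchanged. Finally, it proves that a certain set is finite, using a variant of Gordan's lemma and estimates for the weights, and that the same set is infinite.

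The purpose of this note is to give a proof that needs none of these steps. We apply Dickson's lemma to the degrees along two faces at the same time. This yields two multipliers, one for each face. A minimal choice allows us to compare them, and one subtraction then gives a contradiction.

Two ingredients are taken from \cite{Kuroda}. Minimizing one degree while the other is fixed, and then cancelling initial terms, is the idea of Kuroda's injectivity principle \cite[Lem.~4.5]{Kuroda}. Multiplying an element into the ideal $J$ defined below is a device from the proof of \cite[Thm.~4.2]{Kuroda}. The projections onto faces in Lemma~\ref{lem:face} are standard for monoid algebras, and the use of minimal choices in an infinite sequence is in the spirit of Nash-Williams~\cite{NW}. No result of \cite{Kuroda} is assumed in the proof.

Section~\ref{sect:main} recalls the construction and the theorem. Section~\ref{sect:prel} contains two lemmas, from which the theorem is deduced in Section~\ref{sect:proof}. Section~\ref{sect:example} illustrates the argument with three examples.

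\medskip

\nd{\bf Notation}\quad
For $V\subset\kxx$, the union of the supports of its elements is written $\supp V$, and $\degp V$ is the set of degrees of its nonzero elements. The symbol $\prec$ stands for the strict order attached to $\p$, the dot for the usual inner product, and $\e_1,\ldots,\e_n$ for the standard basis of $\R^n$.

\section{Construction and main result}\label{sect:main}

The construction below is that of \cite[Sect.~2]{Kuroda}. Fix a convex cone $C\subset\R^n$, an integer $r\ge2$, and vectors $\omega_1,\ldots,\omega_r\in\R^n$ with $\omega_i\cdot\ba\ge0$ for all $\ba\in C$ and all $i$. They cut out faces $C_i:=\{\ba\in C\mid\omega_i\cdot\ba=0\}$, none of which is to contain another. Put
\begin{align*}
C^{\circ}&:=\{\ba\in C\mid\omega_j\cdot\ba>0\text{ for all }j\},\\
C_i^{\circ}&:=\{\ba\in C_i\mid\omega_j\cdot\ba>0\text{ for all }j\ne i\}.
\end{align*}
The remaining data are as follows.

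\smallskip

\nd(A1) $R$ is a finitely generated $k$-domain, and $I$ is a nonzero ideal with $R=k+I$.

\smallskip

\nd(A2) For $1\le i\le r$, the map $\phi_i:R\to\kxx$ is a $k$-algebra embedding with $\supp\phi_i(I)\subset C_i^{\circ}$.

\smallskip

\nd(A3) $U$ is a finite, possibly empty, set of Laurent polynomials supported in $C^{\circ}$.

\smallskip

Let $\sB$ be the $k$-algebra generated by $\phi_1(I),\ldots,\phi_r(I)$ and $U$. Let $J$ be the ideal of $\sB$ generated by $U$ and all products $\phi_i(p)\phi_j(q)$ with $p,q\in I$ and $i\ne j$. Choose generators $r_1,\ldots,r_N\in I$ of the $k$-algebra $R$, write $\phi:=\phi_1+\cdots+\phi_r$, and set
$$
\sA:=k[\phi(r_1),\ldots,\phi(r_N)]+J.
$$
This $k$-algebra is finitely generated \cite[Thm.~2.3]{Kuroda}, although we shall not use that fact. We prove the following result.

\begin{thm}[Kuroda {\cite[Thm.~2.4]{Kuroda}}]\label{thm:main}
Take $\p\in\Omega$, and suppose that $\zero$ is the least element of $\degp\phi_i(R)$ for at least one $i$. Then the monoid $\degp\sA$ has no finite generating set.
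\end{thm}

In particular, if $\sA\subset\kx$ arises from polynomial embeddings $\phi_i$, then it has no finite SAGBI basis for any monomial order.

From now on, $\p\in\Omega$ is fixed. Since each $\phi_i$ is injective, we can define
$$
d_i(p):=\degp\phi_i(p)\qquad(p\in R\sm\zs),
$$
and we have $d_i(pq)=d_i(p)+d_i(q)$. By (A1) and (A2),
\begin{equation}\label{eq:omega}
\omega_i\cdot d_i(p)=0\quad(p\in R\sm\zs),
\qquad
\omega_1\cdot d_2(p)>0\quad(p\in I\sm\zs).
\end{equation}

\section{Preliminary}\label{sect:prel}

The first lemma describes the degrees of $\sA$ that lie on a face.

\begin{lem}\label{lem:face}
If $\ba\in\degp\sA$ and $\omega_i\cdot\ba=0$, then there is $u\in R\sm\zs$ such that $d_i(u)=\ba$ and $d_j(u)\preceq\ba$ for all $j$.
\end{lem}

\begin{proof}
The generators of $\sB$ are supported in $C$, so $\supp\sB\subset C$. Let $\pi_j:\sB\to\kxx$ be the map that deletes all terms with exponent outside $C_j$. A sum of two points of $C$ lies in $C_j$ if and only if both points do, so $\pi_j$ is a $k$-algebra homomorphism. It is the identity on $\phi_j(I)$, and it vanishes on $U$ and on $\phi_h(I)$ for $h\ne j$. Hence $\pi_j(J)=\zs$, and $\pi_j(\phi(p))=\phi_j(p)$ for $p\in I$.

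Take $f\in\sA$ of degree $\ba$, and write $f=P(\phi(r_1),\ldots,\phi(r_N))+g$ with $P$ a polynomial over $k$ and $g\in J$. Then $u:=P(r_1,\ldots,r_N)$ satisfies $\phi_j(u)=\pi_j(f)$ for all $j$. Thus $\supp\phi_j(u)\subset\supp f$ for all $j$, and $\ba\in\supp\phi_i(u)$ because $\ba\in C_i$. The assertion follows.
\end{proof}

Dickson's lemma~\cite{Dickson} states that every infinite sequence $\alpha_1,\alpha_2,\ldots$ in $(\Zn)^s$ has $\alpha_m-\alpha_l\in(\Zn)^s$ for some $l<m$. (To see this, pass to a nondecreasing subsequence in each coordinate in turn.) The same holds with $(\Zn)^s$ replaced by any finitely generated submonoid of an abelian group, since such a monoid is a homomorphic image of some $(\Zn)^s$.

\begin{lem}\label{lem:pair}
Suppose that $\degp\sA$ is finitely generated. Then, for every infinite sequence $p_1,p_2,\ldots$ in $R\sm\zs$, there are $l<m$ and $u,v\in R\sm\zs$ such that
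\begin{equation}\label{eq:uv}
\begin{aligned}
d_1(up_l)&=d_1(p_m),&\qquad d_2(u)&\preceq d_1(u),\\
d_2(vp_l)&=d_2(p_m),& d_1(v)&\preceq d_2(v).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Pick a nonzero $g\in J$, for instance $\phi_1(t)\phi_2(t)$ with $t\in I\sm\zs$. As $\phi_i(R)\subset\sB$, we have $g\phi_i(R)\subset J\subset\sA$. The pairs
$$
\bigl(\degp g+d_1(p_l),\ \degp g+d_2(p_l)\bigr)\qquad(l\ge1)
$$
therefore lie in the finitely generated monoid $\degp\sA\times\degp\sA$. By Dickson's lemma, there are $l<m$ such that $\ba_i:=d_i(p_m)-d_i(p_l)$ belongs to $\degp\sA$ for both $i=1$ and $i=2$. Since $\omega_i\cdot\ba_i=0$ by \eqref{eq:omega}, Lemma~\ref{lem:face} gives $u$ from $\ba_1$ and $v$ from $\ba_2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

After renumbering the faces, we may assume that $d_1(p)\succeq\zero$ for all $p\in R\sm\zs$. Suppose that $\degp\sA$ is finitely generated. In \eqref{eq:uv} we then have $d_1(p_m)=d_1(u)+d_1(p_l)\succeq d_1(p_l)$. By Lemma~\ref{lem:pair}, the values of $d_1$ thus contain no infinite strictly decreasing sequence, that is, they are well-ordered.

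Fix $t\in I\sm\zs$. For each $m\ge1$, the set
$$
V_m:=\{p\in R\sm\zs\mid d_2(p)=m\,d_2(t)\}
$$
contains $t^m$, so we can choose $p_m\in V_m$ with $d_1(p_m)$ least. Apply Lemma~\ref{lem:pair} to this sequence to get $l<m$ and $u,v$ satisfying \eqref{eq:uv}.

Since $vp_l\in V_m$, the choice of $p_m$ gives $d_1(up_l)=d_1(p_m)\preceq d_1(vp_l)$, and so $d_1(u)\preceq d_1(v)$. Moreover $d_1(v)\ne d_2(v)$, because \eqref{eq:omega} shows that $\omega_1\cdot d_1(v)=0$ while $\omega_1\cdot d_2(v)=(m-l)\,\omega_1\cdot d_2(t)>0$. Together with \eqref{eq:uv}, this yields
$$
d_2(u)\preceq d_1(u)\preceq d_1(v)\prec d_2(v).
$$
Consequently,
$$
d_1(up_l)=d_1(p_m)\quad\text{and}\quad d_2(up_l)\prec d_2(vp_l)=d_2(p_m).
$$
Choose $c\in k^*$ so that $\phi_1(cup_l)$ and $\phi_1(p_m)$ have the same initial term, and put $p:=p_m-cup_l$. By the second relation, $p\ne0$ and $d_2(p)=d_2(p_m)$, so $p\in V_m$. By the choice of $c$, we have $d_1(p)\prec d_1(p_m)$. This is impossible, since $d_1(p_m)$ was least. \qed

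\begin{rem}\label{rem:sub}
Assume that $\zero$ is the least element of $\degp\phi_1(R)$. Let $A$ be any $k$-subalgebra of $\sA$ that contains $g\phi_1(R)$ and $g\phi_2(R)$ for some $g\ne0$. Then $\degp A$ is not finitely generated either. Indeed, $\degp A\subset\degp\sA$, so the proof of Lemma~\ref{lem:pair} works with this $g$ when $\degp A$ is finitely generated. The argument above uses finite generation only through that lemma.
\end{rem}

\section{Examples}\label{sect:example}

In this section $n=r=2$. We start with the simplest case of the proof.

\begin{example}\label{ex:RS}
Take $C=(\Rn)^2$, $C_i=\Rn\e_i$, $R=k[x]$, $I=xk[x]$, $\phi_i(x)=x_i$ and $U=\emptyset$. Then $\sA=k[x_1+x_2]+x_1x_2\kx$ is the algebra of Robbiano-Sweedler (cf.\ \cite[Ex.~2.7]{Kuroda}). For a monomial order, $d_i(p)=(\deg p)\e_i$, and with $t=x$ we can take $p_m=x^m$. The elements $u$ and $v$ in \eqref{eq:uv} would both have degree $m-l>0$, forcing $\e_2\preceq\e_1$ and $\e_1\preceq\e_2$.
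\end{example}

Remark~\ref{rem:sub} also reaches algebras outside Kuroda's class.

\begin{example}
Let $C$ be the cone spanned by linearly independent $\ba_1,\ba_2\in(\Zn)^2$, and let $\bb_1,\ldots,\bb_s$ be lattice points in its interior, where $s\ge1$. Higashitani-Tani \cite[Sect.~3]{HT} study
$$
A:=k[\{\x^{\ba_1}+\x^{\ba_2}\}\cup\{\x^{\bb_j+l\ba_2}\mid1\le j\le s,\ l\ge0\}].
$$
They show that $A$ is finitely generated, determine an infinite SAGBI basis, and point out that some of these algebras do not arise from Kuroda's construction.

Take $C_i=\Rn\ba_i$, $R=k[x]$, $I=xk[x]$, $\phi_i(x)=\x^{\ba_i}$ and $U=\{\x^{\bb_1},\ldots,\x^{\bb_s}\}$. Then $A\subset\sA$, and $A$ contains
$$
\x^{\bb_1}k[\x^{\ba_1}+\x^{\ba_2},\x^{\ba_2}]=\x^{\bb_1}k[\x^{\ba_1},\x^{\ba_2}].
$$
Remark~\ref{rem:sub} with $g=\x^{\bb_1}$ recovers the fact that $A$ has no finite SAGBI basis, for every monomial order.
\end{example}

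The hypothesis on $\p$ served only to guarantee that the minima defining $p_m$ exist. The last example shows how they can fail to exist.

\begin{example}
With $C$, $C_i$ and $U$ as in Example~\ref{ex:RS}, let $t=x^2+x$, $I=tk[x]$ and $R=k+I$. Let $\phi_1$ and $\phi_2$ be the substitutions $x\mapsto-x_1-1$ and $x\mapsto x_2$. According to \cite[Ex.~5.1]{Kuroda}, $\degp\sA$ is finitely generated for certain orders with $\e_1,\e_2\prec\zero$. For such an order, $d_2(t)=\e_2$. For all $m,s\ge1$, the element $x^m(x+1)^s$ lies in $V_m$, and its value under $d_1$ is $s\e_1$. Every value of $d_1$ is a nonnegative integer multiple of $\e_1\prec\zero$, so $d_1$ has no minimum on $V_m$.
\end{example}

\end{document}
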